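# Ensemble Estimation of Learnability from a Sublinear Number of Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal risk of a linear predictor measures how much a set of features can reveal about a label. Fitting a good predictor in $d$ dimensions takes order $d$ samples. The optimal risk is nevertheless known to be estimable from $o(d)$ samples for least squares, and for correctly specified logistic regression with Gaussian features. We show that the optimal risk of norm-bounded linear predictors is estimable from a sublinear number of samples for every convex Lipschitz loss and every sub-Gaussian feature distribution, with no model for the labels. For well-conditioned logistic regression we determine the sample complexity of accuracy $\epsilon$ in high dimensions: it is $d^{1-\Theta(1/\log^2(1/\epsilon))}$. The estimator is a weighted ensemble over the bandwidths of a smoothed loss, with weights chosen offline to cancel the smoothing bias. For the Bayes error of a correctly specified logistic model, the sample complexity is $d^{1-\tilde\Theta(\epsilon^2)}$. Both lower bounds hold even when the model is correct and the features are isotropic.

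## I. Introduction

The learnability of a distribution is the smallest risk that a class of predictors can achieve on it. It tells us whether a set of features is useful, and whether collecting more labeled data can pay off. These questions arise when samples are too few to fit a predictor, as in heritability studies with more markers than subjects.

Kong and Valiant [3] showed that learnability can sometimes be estimated in this regime. Their analysis relies on a closed form for the optimal risk in terms of first and second moments. Such a form exists for the squared loss, and for a correct logistic model with Gaussian features. In general the optimal risk is defined only implicitly and depends on moments of every order. It has remained open whether sublinear estimation is then possible, and at what cost.

We answer both questions using the ensemble principle of Moon, Sricharan and Hero [1]. They estimate mutual information by combining kernel estimators at several bandwidths, with weights that cancel a bias expansion whose coefficients are unknown. Here we smooth the loss instead of a density. A large bandwidth makes the optimal risk cheap to estimate but biases it. An ensemble of moderately large bandwidths removes this bias.

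### A. Related Work

The closest work is [3]. For least squares, order $\sqrt d$ samples suffice when the feature covariance is known; see also [4], [5]. In a linear model with unknown, well-conditioned covariance, [3] obtains sample complexity $d^{1-\Theta(1/\log(1/\epsilon))}$. It gives analogous upper bounds for the classification error, assuming a logistic model and Gaussian features.

Later work on generalized linear models takes $d$ proportional to $n$. Chen, Liu and Mukherjee [6] estimate the signal strength of a correctly specified model. Their features are Gaussian, or are linear images of independent coordinates with a delocalized coefficient vector. The corrections in [7], [8] also use Gaussian features. Debiasing methods for general designs require $d\ll n$. The jackknife for $Z$-estimators needs $d^{3/2}\lesssim n$ [9], and higher-order corrections for least squares need $d\log^2n\ll n$ [10]. We know of no earlier sublinear guarantee for a non-quadratic loss that covers general features or misspecified labels.

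Several of our tools are borrowed:

- Weighted ensembles come from [1], [2]. Extrapolation in the variance of added noise also underlies SIMEX [11].
- Our tree statistics extend the path statistics of [3]. They rest on the classical tree formula for inverting a power series [12], and we evaluate them on independent blocks as in [13].
- Continuation along a segment by a logarithmic map is taken from Barvinok's interpolation method [14].
- The lower bound combines moment matching [15] with a hidden direction [16].

### B. Contributions

1. We construct an estimator of the optimal smoothed risk, and bound its bias and variance for arbitrary sub-Gaussian features (Section III).
2. We prove a minimax lower bound for correctly specified logistic regression with isotropic features (Section III-C).
3. We show that an ensemble over bandwidths attains this bound, up to the constant in the exponent, without assuming a correct model (Section IV).
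4. We obtain the exponent for the Bayes error up to logarithmic factors, and a sublinear guarantee for all convex Lipschitz losses (Section V).

## II. Learnability Functionals

We observe $n$ i.i.d. copies of $(x,y)$ with $x\in\mathbb R^d$. Given a loss $\ell(y,t)$ and a penalty $\nu\ge0$, define
$$R(\theta)=\mathbb E\,\ell(y,x^T\theta)+\tfrac\nu2|\theta|^2,\qquad V=\min_\theta R(\theta).$$
For a functional and a class of distributions, $n^*(\epsilon,d)$ is the least $n$ at which some estimator has error at most $\epsilon$ with probability at least $2/3$ throughout the class.

Primes denote derivatives in $t$. We consider real functions with $g''(y,t)=\int e^{i\omega t}\mu_y(d\omega)$ for finite complex measures $\mu_y$, and put
$$[g]=\sup_y\Big\{|g(y,0)|+|g'(y,0)|+\int(1+\omega^2)|\mu_y|(d\omega)\Big\}.$$
The smoothed version of $g$ is
$$g_\sigma(y,t)=g(y,0)+g'(y,0)t+\int\frac{1+i\omega t-e^{i\omega t-\sigma\omega^2/2}}{\omega^2}\,\mu_y(d\omega).\tag{1}$$
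For real $\sigma\ge0$, this is the convolution of $g(y,\cdot)$ with a Gaussian kernel of variance $\sigma$. We call $\sigma$ the bandwidth. Formula (1) also makes sense for $\operatorname{Re}\sigma>0$. Write $R_\sigma$ for the risk with $\ell_\sigma$ in place of $\ell$.

Fix $K\ge2$ and $0<\lambda\le1$. Our assumptions are:

- $(\mathcal A.0)$: $\|u^Tx\|_{L^p}\le K\sqrt p$ for all unit vectors $u$ and all $p\ge1$.
- $(\mathcal A.1)$: $\ell(y,\cdot)$ is convex, $[\ell]\le K$, and $\nu\le K$.
- $(\mathcal A.2)$: $R$ has a minimizer with $|\theta^*|\le K$, and $\nabla^2R(\theta)\succeq\lambda I$ for $|\theta|\le K+1$.
- $(\mathcal A.3)$: The measures $\mu_y$ associated with $\ell$ satisfy $\int e^{|\omega|/K}|\mu_y|(d\omega)\le K$.

No model for $y$ given $x$ is assumed. Constants $c,C>0$ depend only on $K$ and $\lambda$, and may change between lines.

Our main example is the logistic loss $\ell(y,t)=\log(1+e^{-yt})$, with $y=\pm1$ and $\nu=0$. Here $\mu_y$ has density $\omega/(2\sinh\pi\omega)$, so $\mathcal A.1$ and $\mathcal A.3$ hold. Let $\mathcal L$ be the class of distributions with $\mathcal A.0$, $\mathbb E xx^T\succeq I/K$ and $|\theta^*|\le K$.

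This class satisfies $\mathcal A.2$. Indeed, for a large constant $M$, the Cauchy–Schwarz and Markov inequalities give $\mathbb E(u^Tx)^2 1\{|x^T\theta|>M\}\le1/(2K)$ when $|\theta|\le K+1$. Hence we may take $\lambda=\ell''(1,M)/(2K)$.

Let $\mathcal L_0\subset\mathcal L$ be the correctly specified subclass, where $\Pr(y=1\mid x)=1/(1+e^{-x^T\theta^*})$. On $\mathcal L_0$, $V$ is the conditional entropy of $y$ given $x$, and the Bayes error is
$$\mathcal E=\mathbb E\big[1/(1+e^{|x^T\theta^*|})\big].$$

## III. Estimation at a Single Bandwidth

Let $b,\eta$ be small constants, fixed in Appendices A and B. For $0\le\tau\le b$, let $\theta_\tau$ minimize $R_\tau$. In this section we estimate
$$V^g(\tau)=\mathbb E\,g_\tau(y,x^T\theta_\tau)+\tfrac\nu2|\theta_\tau|^2 .$$
The choice $g=\ell$ gives $V(\tau):=\min R_\tau$.

### A. The Tree Estimator

Introduce a complex variable $\zeta$, and set
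$$z=-\eta\log(1-\alpha\zeta),\quad \alpha=1-e^{-1/\eta},\quad \sigma=\tau+b(1-z),\quad s=\frac{z}{1-z+\nu z}.\tag{2}$$
As $\zeta$ goes from $0$ to $1$, so does $z$. The objective $\frac{1-z}2|\theta|^2+zR_\sigma(\theta)$ then moves from a trivial one to $R_\tau$.

Fix an order $k\ge2$ with $k<n$. Take disjoint blocks $I_0,\dots,I_k$ of $N=\lfloor n/(k+1)\rfloor$ samples each. Let $\mathcal T_j$ be the set of trees on $\{0,\dots,j\}$. Given $T\in\mathcal T_j$ with vertex degrees $d_v$, assign the weights
$$a_0(y)=g_\sigma^{(d_0)}(y,0)-\tfrac{\nu s d_0}{2}\ell_\sigma^{(d_0)}(y,0),\qquad a_v(y)=\ell_\sigma^{(d_v)}(y,0)\quad(v\ge1).$$
Define
$$\hat A_T(\zeta)=\frac1{N^{j+1}}\sum_{i_0\in I_0,\dots,i_j\in I_j}\ \prod_{v=0}^j a_v(y_{i_v})\prod_{uv\in T}x_{i_u}^Tx_{i_v},$$
$$\hat F(\zeta)=\sum_{j=0}^k\frac{(-s)^j}{j!}\sum_{T\in\mathcal T_j}\hat A_T(\zeta).$$
The estimator $\hat V^g_{\tau,k}$ is the sum of the Taylor coefficients of $\hat F$ at $\zeta=0$ of orders $0,\dots,k$.

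Each $\hat A_T$ can be evaluated by passing vectors from the leaves to the root, as in (8) below. Given the derivatives of the smoothed losses at $t=0$, the cost is $k^{O(k)}nd$ operations. For the squared loss only paths contribute, as in [3].

### B. MSE Convergence Rate

**Theorem 1 (Bias at a Single Bandwidth).** *Under $\mathcal A.0$–$\mathcal A.2$, for $0<\tau\le b$,*
$$\big|\mathbb E\hat V^g_{\tau,k}-V^g(\tau)\big|\le C(1+[g])\,\tau^{-1}e^{-ck\tau}.$$

**Theorem 2 (Variance Bound).** *Under the same assumptions,*
$$\operatorname{Var}\hat V^g_{\tau,k}\le(1+[g])^2\,k^{Ck}\,\frac{\max(1,d/n)^k}{n}.$$

The proofs are in Appendices B and C. Theorem 1 continues the minimizer holomorphically to the disc $|\zeta|<1+c\tau$. The difficulty is that the risk need not extend to complex $\theta$, because the features are unbounded. Smoothing at bandwidth $\sigma$ permits imaginary parts of size $\sqrt{\operatorname{Re}\sigma}$, and the path (2) stays inside this parabolic region.

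By Theorem 2, an estimator of order $k$ needs about $d^{1-1/(k+1)}$ samples. A single bandwidth has smoothing bias $O(\tau)$, which leads to $\tau\asymp\epsilon$ and $k\asymp\epsilon^{-1}\log(1/\epsilon)$. The next result shows how small the order could possibly be.

### C. Minimax Lower Bound

**Theorem 3 (Lower Bound).** *There are absolute constants $K_0,c,C$ with the following property. Let $K\ge K_0$, $k\ge56$, $d\ge2$ and*
$$n\le\frac ck\,d^{\,1-4/(k+4)}.$$
*Over the members of $\mathcal L_0$ with $\mathbb Ex=0$ and $\mathbb Exx^T=I$, no estimator is always within $e^{-C\sqrt k}$ of $V$ with probability $2/3$. Likewise, none is always within $c/(\sqrt k\log k)$ of $\mathcal E$ with probability $2/3$.*

The proof is in Appendix E. For isotropic Gaussian features, order $\sqrt d$ samples suffice at fixed accuracy [3]. Theorem 3 shows that this guarantee does not extend to sub-Gaussian features.

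## IV. Ensemble Estimation of the Optimal Risk

To reach $k\asymp\log^2(1/\epsilon)$, we need an expansion of the smoothing bias whose order can grow.

**Theorem 4 (Bias Expansion in the Bandwidth).** *Under $\mathcal A.0$–$\mathcal A.3$ there are constants $q_0,c_2$ such that, for each integer $q\ge q_0$, there are coefficients $\beta_1,\dots,\beta_{q-1}$ with*
$$\Big|V(\tau)-V-\sum_{j=1}^{q-1}\beta_j\tau^j\Big|\le Ce^{-4q}\qquad\text{for all }0\le\tau\le c_2/q .$$

The coefficients depend on the distribution, but we do not need their values. Choose the bandwidths $\tau_l=c_2(q+l)/(2q^2)$ for $l=1,\dots,q$. Following [1], choose the weights to satisfy
$$\sum_l w_l=1,\qquad \sum_l w_l\tau_l^j=0\quad(1\le j<q).\tag{3}$$
The solution is $w_l=\prod_{i\ne l}\frac{q+i}{i-l}$, and it satisfies
$$\|w\|_1=\binom{2q}{q}\sum_{l=1}^q\frac q{q+l}\binom{q-1}{l-1}\le8^q.$$
One may also use a finer grid in the same interval and minimize $\|w\|_1$ subject to (3). The ensemble estimator is
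$$\hat V=\sum_l w_l\,\hat V^\ell_{\tau_l,k},\qquad k=\lceil C_2q^2\rceil,$$
where $C_2$ is a large constant.

**Theorem 5 (Ensemble MSE).** *Under $\mathcal A.0$–$\mathcal A.3$, for $q\ge q_0$ and $n>k$,*
$$\big(\mathbb E(\hat V-V)^2\big)^{1/2}\le Ce^{-q}+k^{Ck}\,\frac{\max(1,d/n)^{k/2}}{\sqrt n}.$$
*Consequently, for small $\epsilon$ and some $k\asymp\log^2(1/\epsilon)$,*
$$n^*(\epsilon,d)\le\max\big\{k^{Ck},\ k^Cd^{\,1-1/(k+1)}\big\}.\tag{4}$$

Theorems 4 and 5 are proved in Appendix D.

## V. Applications

The results of this section are proved in Appendix F. In the first two, $K\ge K_0$ and $\epsilon$ is below a small constant.

### A. Logistic Regression

**Corollary 6 (Optimal Logistic Risk).** *Suppose $\log d\ge C\log^2(1/\epsilon)\log\log(1/\epsilon)$. The sample complexity of estimating $V$, over either $\mathcal L$ or $\mathcal L_0$, satisfies*
$$d^{\,1-C/\log^2(1/\epsilon)}\le n^*(\epsilon,d)\le d^{\,1-c/\log^2(1/\epsilon)}.$$

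Thus uniformly consistent estimation is possible exactly when $d\le n^{1+o(1)}$. On $\mathcal L_0$, the mutual information between features and label is $H(y)-V$, so it obeys the same bounds.

### B. Bayes Error

**Corollary 7 (Classification Error).** *Suppose $\log d\ge C\epsilon^{-2}\log^2(1/\epsilon)$. The sample complexity of estimating $\mathcal E$ over $\mathcal L_0$ satisfies*
$$d^{\,1-C\epsilon^2\log^2(1/\epsilon)}\le n^*(\epsilon,d)\le d^{\,1-c\epsilon^2/\log(1/\epsilon)}.$$

### C. General Convex Losses

The last result requires neither smoothness nor conditioning. It covers support vector machines, and quantile regression with bounded labels.

**Corollary 8 (Lipschitz Losses).** *Let $\ell(y,\cdot)$ be convex and $K$-Lipschitz, with $|\ell(y,0)|\le K$. Assume only $\mathcal A.0$. For each $\epsilon>0$ there are $C_\epsilon,c_\epsilon>0$, depending only on $K$ and $\epsilon$, such that the sample complexity of estimating $\min_{|\theta|\le K}\mathbb E\,\ell(y,x^T\theta)$ is at most $C_\epsilon d^{\,1-c_\epsilon}$.*

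## VI. Conclusion

The optimal risk of convex linear prediction can be estimated from fewer samples than there are dimensions, without Gaussian features or a model for the labels. For logistic regression, an ensemble over bandwidths attains the optimal dependence of the exponent on the accuracy.

Some gaps remain. The constants in the two exponents of Corollary 6 differ, Corollary 7 leaves logarithmic factors, and we have not determined $c_\epsilon$ in Corollary 8. Our constants are also too large for the estimator to be practical as stated.

## References

[1] K. R. Moon, K. Sricharan, A. O. Hero III, "Ensemble estimation of generalized mutual information with applications to genomics," arXiv:1701.08083.

[2] K. Sricharan, D. Wei, A. O. Hero, "Ensemble estimators for multivariate entropy estimation," *IEEE Trans. Inf. Theory*, 2013.

[3] W. Kong, G. Valiant, "Estimating learnability in the sublinear data regime," *NeurIPS*, 2018.

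[4] L. H. Dicker, "Variance estimation in high-dimensional linear models," *Biometrika*, 2014.

[5] N. Verzelen, E. Gassiat, "Adaptive estimation of high-dimensional signal-to-noise ratios," *Bernoulli*, 2018.

[6] X. Chen, L. Liu, R. Mukherjee, "Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics," arXiv:2408.06103.

[7] P. Sur, E. J. Candès, "A modern maximum-likelihood theory for high-dimensional logistic regression," *PNAS*, 2019.

[8] P. C. Bellec, "Observable adjustments in single-index models for regularized M-estimators with bounded p/n," *Ann. Statist.*, 2025.

[9] L. Lin, F. Su, W. Mou, P. Ding, M. J. Wainwright, "When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators," arXiv:2411.02909.

[10] W. Chang, A. K. Kuchibhotla, "Sharp debiasing for smooth functional estimation in Banach spaces," arXiv:2604.01470.

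[11] J. R. Cook, L. A. Stefanski, "Simulation-extrapolation estimation in parametric measurement error models," *JASA*, 1994.

[12] H. Bass, E. Connell, D. Wright, "The Jacobian conjecture: reduction of degree and formal expansion of the inverse," *Bull. AMS*, 1982.

[13] V. Koltchinskii, M. Li, "Functional estimation in high-dimensional and infinite-dimensional models," 2026.

[14] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.

[15] O. Lepski, A. Nemirovski, V. Spokoiny, "On estimation of the $L_r$ norm of a regression function," *Probab. Theory Related Fields*, 1999.

[16] I. Diakonikolas, D. Kane, A. Stewart, "Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures," *FOCS*, 2017.

[17] K. Ball, "An elementary introduction to modern convex geometry," in *Flavors of Geometry*, 1997.

## Appendix A. The Smoothed Risk at Complex Arguments

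For complex vectors, $x^T\theta$ is bilinear and $|\cdot|$ is the Hermitian norm. The penalty is extended as $\frac\nu2\theta^T\theta$. Put $L^g(\theta,\sigma)=\mathbb E\,g_\sigma(y,x^T\theta)$. For a large constant $C_1$, define the convex open sets
$$\mathcal D_\delta=\{(\theta,\sigma):\ C_1|\operatorname{Im}\theta|^2<\operatorname{Re}\sigma+\delta\}.$$

**Lemma 9.** *(i) $L^g$ is holomorphic on $\mathcal D_0$. For $i+2j\le4$, the operator norm of $\nabla_\theta^i\partial_\sigma^jL^g$ is at most $C[g]$ at the points of $\mathcal D_0$ with $|\theta|\le K+2$ and $|\sigma|\le1$. The bound also holds for real $\theta$ in this ball and $\sigma=0$.*

*(ii) Suppose also that $[g]\le K$, and that the $\mu_y$ satisfy $\mathcal A.3$ and are supported in $[-\Omega,\Omega]$. Then (i) holds on $\mathcal D_\delta$ with $\delta=1/(K\Omega)$ and with bound $C$.*

*Proof.* Let $u$ be a unit vector parallel to $\operatorname{Im}\theta$. The inequality
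$$|\omega\,x^T\operatorname{Im}\theta|\le\frac{(u^Tx)^2}{2C_1}+\frac{C_1\omega^2|\operatorname{Im}\theta|^2}2$$
shows that on $\mathcal D_\delta$,
$$\big|e^{i\omega x^T\theta-\sigma\omega^2/2}\big|\le e^{(u^Tx)^2/(2C_1)}\,e^{\delta\omega^2/2}.$$
By $\mathcal A.0$, the first factor has bounded second moment if $C_1$ is large. The second factor is $1$ in case (i), and at most $e^{|\omega|/(2K)}$ in case (ii).

Now $\partial_\sigma g_\sigma=\frac12g_\sigma''$, and for $r\ge2$,
$$g_\sigma^{(r)}(y,t)=\int(i\omega)^{r-2}e^{i\omega t-\sigma\omega^2/2}\mu_y(d\omega).$$
Hölder's inequality gives the bounds for $2\le i+2j\le4$. The cases $i+2j\le1$ follow by integrating along the segment from $(0,0)$. These estimates give locally bounded absolute integrals, so holomorphy follows from the theorems of Fubini and Morera. ∎

**Lemma 10.** *Let $G$ be holomorphic near the closed ball $|\theta-\theta_0|\le r$, and let $H\succeq\frac\lambda2I$ be real symmetric. Suppose $\|DG-H\|\le\lambda/4$ on the ball and $|G(\theta_0)|\le\lambda r/8$. Then $G$ has exactly one zero in the ball. This zero lies within $r/2$ of $\theta_0$, and $DG$ is invertible there.*

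*Proof.* The map $\theta\mapsto\theta-H^{-1}G(\theta)$ is a $\frac12$-contraction on the ball, and it moves the center by at most $r/4$. Also $\|I-H^{-1}DG\|\le\frac12$. ∎

We now fix $b\le1/3$. For real $\sigma\in[0,2b]$, the function $R_\sigma$ is convex, and Lemma 9 gives $|\nabla R_\sigma(\theta^*)|\le C\sigma$. It also gives $\|\nabla^2R_\sigma-\nabla^2R\|\le C\sigma$ on the real ball of radius $K+1$. For small $b$, therefore, $R_\sigma$ has a unique minimizer $\theta_\sigma$, and
$$\nabla^2R_\sigma(\theta)\succeq\tfrac\lambda2I\ \text{ for }|\theta|\le K+1,\qquad|\theta_\sigma-\theta^*|\le C\sigma\le\tfrac12.\tag{5}$$

## Appendix B. Proof of Theorem 1 (Bias)

**Step 1: the path.** Let $z=z(\zeta)$ be as in (2). Let $z_0$ be the point of $[0,1]$ nearest to $z$, and put $\sigma_0=\tau+b(1-z_0)$. We claim that there is $\kappa=\kappa(\eta)\in(0,1)$ such that
$$|z-z_0|^2\le12\eta\,\sigma_0/b,\qquad\operatorname{Re}\sigma\ge\sigma_0/2\qquad\text{for }|\zeta|\le1+\kappa\tau.\tag{6}$$

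First let $|\zeta|\le1$. Then $1-z=\eta\log W$, where $W=(1-\alpha\zeta)/(1-\alpha)$ has $\operatorname{Re}W\ge1$. Hence
$$\log|W|\ge-\log\cos\arg W\ge(\arg W)^2/2.$$
This gives $(\operatorname{Im}z)^2\le2\eta(1-\operatorname{Re}z)$. Also $-\eta\le\operatorname{Re}z\le1$. Together these imply $|z-z_0|^2\le5\eta(1-z_0)$.

Choose $\kappa$ so that the image of $|\zeta|\le1+\kappa\tau$ lies within $\eta\tau$ of the image of the unit disc. Projection onto $[0,1]$ is 1-Lipschitz, so on the larger disc
$$|z-z_0|^2\le2\eta^2\tau^2+10\eta(1-z_0+\eta\tau)\le12\eta(\tau+1-z_0).$$
Also $\operatorname{Re}z\le z_0+\eta\tau$. These two bounds give (6).

**Step 2: continuation of the minimizer.** Let $\theta_0$ minimize $\frac{1-z_0}2|\theta|^2+z_0R_{\sigma_0}(\theta)$ over $\mathbb R^d$. Comparing with $\theta_{\sigma_0}$ shows that $|\theta_0|\le|\theta_{\sigma_0}|\le K+1$. By (5), the Hessian $H$ of this objective at $\theta_0$ satisfies $H\succeq\frac\lambda2I$. Thus $\theta_0$ is unique and depends continuously on $z_0$.

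Define
$$G(\theta)=(1-z)\theta+z\nabla R_\sigma(\theta),\qquad r=c_1\sqrt{\sigma_0},$$
where $C_1c_1^2<1/2$. By (6), $(\theta,\sigma)\in\mathcal D_0$ whenever $|\theta-\theta_0|\le r$. Apply Lemma 9 along segments from $(\theta_0,\sigma_0)$. This gives
$$|G(\theta_0)|\le C|z-z_0|,\qquad\|DG(\theta)-H\|\le C(r+|z-z_0|).$$
Choose $c_1$ small, and then choose $\eta\le1/(2K+2)$ small. By (6), Lemma 10 then applies and gives a zero $\theta(\zeta)$.

The implicit function theorem extends this zero holomorphically to nearby $\zeta$. The center and radius of the ball vary continuously with $\zeta$, so the extension stays in the ball. By uniqueness, it agrees with $\theta(\cdot)$. Therefore
$$F(\zeta)=L^g(\theta(\zeta),\sigma)+\tfrac\nu2\theta(\zeta)^T\theta(\zeta)$$
is holomorphic for $|\zeta|<1+\kappa\tau$ and bounded by $C(1+[g])$. Moreover $F(1)=V^g(\tau)$.

Cauchy's estimates for the Taylor coefficients $F_i$ of $F$ give
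$$\Big|V^g(\tau)-\sum_{i\le k}F_i\Big|\le C(1+[g])\frac{(1+\kappa\tau)^{-k}}{\kappa\tau}.\tag{7}$$

**Step 3: the coefficients.** Near $\zeta=0$, the equation $G=0$ reads $\theta=-s\nabla L^\ell(\theta,\sigma)$. Expanding around $\theta=0$ gives
$$\theta=-s\sum_{r\ge0}\frac1{r!}\,\mathbb E\big[\ell_\sigma^{(r+1)}(y,0)\,x\,(x^T\theta)^r\big].$$

For a rooted tree, define $m_v=\mathbb E[\ell_\sigma^{(r+1)}(y,0)\,x\prod_c x^Tm_c]$ recursively, where $c$ runs over the $r$ children of $v$. A rooted labeled tree consists of a root and an unordered set of rooted labeled trees. Hence the unique power series solution in $s$ is
$$\theta=\sum_{j\ge1}\frac{(-s)^j}{j!}\sum m_{\rm root},$$
where the inner sum is over rooted trees on $\{1,\dots,j\}$.

Next, $\theta^T\theta=-s\,\mathbb E[(x^T\theta)\ell_\sigma'(y,x^T\theta)]$, and the $r$th derivative of $t\ell_\sigma'(y,t)$ at $0$ is $r\ell_\sigma^{(r)}(y,0)$. Substituting the series for $\theta$ into $F$ attaches $r$ rooted trees to a new vertex $0$, whose weight is $a_0$. Thus, as power series in $\zeta$,
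$$F=\sum_{j\ge0}\frac{(-s)^j}{j!}\sum_{T\in\mathcal T_j}\mathbb E\hat A_T,$$
where $\mathbb E\hat A_T$ denotes the expectation of the summand on independent samples.

Since $s=O(\zeta)$, trees with $j>k$ do not affect $F_0,\dots,F_k$. Hence $\mathbb E\hat V^g_{\tau,k}=\sum_{i\le k}F_i$, and (7) completes the proof. ∎

## Appendix C. Proof of Theorem 2 (Variance)

Put $\Gamma=\max(1,d/N)$ and $B^2=8K^2(k+1)$. We first bound $\operatorname{Var}\hat A_T$ for real weights with $|a_v|\le1$.

Root $T$ at $0$. For $v\ne0$, define
$$M_v=\frac1N\sum_{i\in I_v}a_v(y_i)\,x_i\prod_{c\text{ child of }v}x_i^TM_c.\tag{8}$$
The same formula at the root, without the factor $x_i$, gives $\hat A_T$.

Let $n_v$ be the size of the subtree at $v$, and put $b_v=B^{2n_v-1}$. We show by induction that
$$|\mathbb EM_v|\le b_v,\qquad\operatorname{Var}(u^TM_v)\le b_v^2\,\Gamma^{n_v-1}/N\quad\text{for }|u|=1.\tag{9}$$

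Suppose $v$ has $r$ children, so that $b_v=B^{r+1}\prod_cb_c$. The $M_c$ are independent of each other and of block $I_v$. Conditionally on them, the mean of $u^TM_v$ is a multilinear form $\Psi$ in the $M_c$. By Hölder's inequality,
$$|\Psi|\le(K\sqrt{k+1})^{r+1}\prod_c|M_c|.$$
Evaluating $\Psi$ at the means $\mathbb EM_c$ proves the first bound in (9).

The expected conditional variance is at most
$$\frac1N\,\mathbb E\Big[(u^Tx)^2\prod_c\Big\{(x^T\mathbb EM_c)^2+b_c^2\Gamma^{n_c-1}\frac{|x|^2}N\Big\}\Big]\le\frac{(4K^2(k+1))^{r+1}}N\,\Gamma^{n_v-1}\prod_cb_c^2.$$
Here we used Hölder's inequality and $\||x|^2\|_{L^{r+1}}\le2K^2(r+1)d$.

The induction hypothesis gives $\mathbb E|M_c|^2\le2b_c^2\Gamma^{n_c}$. Since $\Psi$ is linear in each $M_c$, the Efron–Stein inequality yields
$$\operatorname{Var}\Psi\le(K^2(k+1))^{r+1}\sum_c\frac{b_c^2\Gamma^{n_c-1}}N\prod_{c'\ne c}2b_{c'}^2\Gamma^{n_{c'}}.$$
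Because $r2^{r-1}\le4^{r+1}$, this obeys the same bound as the expected conditional variance. Adding the two bounds proves (9).

At the root we replace $u^Tx$ by $1$, and obtain $\operatorname{Var}\hat A_T\le B^{4j+2}\Gamma^j/N$. Complex weights cost a factor $2^{j+1}$ in the standard deviation.

Now let $|\zeta|\le1/2$. Then $|z|\le\eta$, so $|s|\le1$, $|\sigma|\le1$ and $\operatorname{Re}\sigma\ge b/2$. By (1), $|g_\sigma^{(r)}(y,0)|\le[g]$ for $r\le1$. For $r\ge2$,
$$|g_\sigma^{(r)}(y,0)|\le[g]\sup_\omega|\omega|^{r-2}e^{-b\omega^2/4}\le[g](Cr)^r.$$
The degrees in $T$ sum to $2j$, so $\prod_v\sup|a_v|\le(1+[g])k^{Ck}$.

Since $|\mathcal T_j|=(j+1)^{j-1}$, the standard deviation of $\hat F(\zeta)$ is at most $(1+[g])k^{Ck}\Gamma^{k/2}N^{-1/2}$. By Cauchy's formula on $|\zeta|=1/2$, summing the coefficients costs a further factor $2^{k+1}$. Finally, $N\ge n/(2k+2)$. ∎

## Appendix D. Proofs of Theorems 4 and 5 (Ensemble)

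*Proof of Theorem 4.* Put $\Omega=8Kq$ and $\delta=1/(K\Omega)$. Define $\tilde\ell$ by keeping $\ell(y,0)$ and $\ell'(y,0)$, and restricting $\mu_y$ to $[-\Omega,\Omega]$. This function is real, and $\mathcal A.3$ gives
$$[\ell-\tilde\ell]\le Ce^{-\Omega/(2K)}=Ce^{-4q}.$$
Let $\tilde R_\sigma$ be the corresponding risk. By Lemma 9(i), $\tilde R_\sigma-R_\sigma$ and its first two derivatives are $O(e^{-4q})$ for real $|\theta|\le K+1$ and $\sigma\in[0,1]$.

Now let $\sigma$ be complex with $|\sigma|\le\delta/2$, and put $r=c_1\sqrt\delta$. On the ball $|\theta-\theta^*|\le r$, Lemma 9(ii) gives
$$|\nabla\tilde R_\sigma(\theta^*)|\le C(\delta+e^{-4q}),\qquad\|\nabla^2\tilde R_\sigma(\theta)-\nabla^2R(\theta^*)\|\le C(r+\delta+e^{-4q}).$$
For $q\ge q_0$, Lemma 10 yields a unique stationary point $\tilde\theta(\sigma)$ in this ball, and it is holomorphic in $\sigma$. Thus $\tilde V(\sigma)=\tilde R_\sigma(\tilde\theta(\sigma))$ is holomorphic and bounded by $C$ for $|\sigma|<\delta/2$.

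For real $\tau\in[0,\delta/2)$, uniqueness makes $\tilde\theta(\tau)$ real. By (5), $\tilde R_\tau$ is convex on the ball of radius $K+1$. Hence $\tilde V(\tau)$ and $V(\tau)$ are the minima of $\tilde R_\tau$ and $R_\tau$ over that ball, and they differ by at most $Ce^{-4q}$.

Let $\beta_j$ be the Taylor coefficients of $\tilde V$, and set $c_2=e^{-4}/(16K^2)$. For $\tau\le c_2/q=e^{-4}\delta/2$, Cauchy's estimates bound $\sum_{j\ge q}|\beta_j|\tau^j$ by $Ce^{-4q}$. Finally, $|\beta_0-V|\le Ce^{-4q}$. ∎

*Proof of Theorem 5.* By (3) and Theorem 4,
$$\Big|\sum_lw_lV(\tau_l)-V\Big|\le C8^qe^{-4q}.$$
Each $\tau_l$ is at least $c_2/(2q)$. For large $C_2$, Theorem 1 therefore bounds the bias of each $\hat V^\ell_{\tau_l,k}$ by $Cqe^{-ck/q}\le Ce^{-4q}$. So $\hat V$ has bias at most $Ce^{-q}$.

Theorem 2 and the triangle inequality bound the standard deviation of $\hat V$, and the factor $8^q$ is absorbed in $k^{Ck}$.

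For (4), take $q=\lceil\log(C/\epsilon)\rceil$ and note that
$$\max(1,d/n)^k/n=\max(1/n,\ d^k/n^{k+1}).$$
Chebyshev's inequality finishes the proof. ∎

## Appendix E. Proof of Theorem 3 (Lower Bound)

All constants here are absolute. Let $\varphi$ be the standard normal density.

**Step 1: a perturbation.** Write $\pi_j(\Lambda)=e^{-\Lambda}\Lambda^j/j!$. Define the real even function $\gamma$ by
$$\hat\gamma(\omega)=\int e^{-i\omega t}\gamma(t)\,dt=\sum_{j=k}^{2k-1}\pi_j\Big(\frac{\omega^2+1/4}8\Big).$$
We claim that
$$|\gamma(t)|\le Ce^{-t^2}\min\{\sqrt k,\ 1+1/|t|\}.\tag{10}$$

For real $\omega$ and $a$, put $\Lambda=(\omega^2+a^2+1/4)/8$. At the point $\omega+ia$, the argument of $\pi_j$ has modulus at most $\Lambda$ and real part $\Lambda-a^2/4$. Using also $\pi_j'=\pi_{j-1}-\pi_j$, we obtain
$$|\hat\gamma(\omega+ia)|\le e^{a^2/4}\sum_{j<2k}\pi_j(\Lambda),$$
$$|\hat\gamma'(\omega+ia)|\le e^{a^2/4}\,\frac{|\omega|+|a|}4\,(\pi_{k-1}+\pi_{2k-1})(\Lambda).$$

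By the Poisson Chernoff bound, $\sum_{j<2k}\pi_j(\Lambda)\le\min(1,e^{2k-\omega^2/16})$. Its integral over $\omega$ is therefore at most $C\sqrt k$. Changing variables to $\Lambda$ gives $\int|\omega|\pi_j(\Lambda)\,d\omega\le8$, and hence $\int\pi_j(\Lambda)\,d\omega\le10$.

Shift the inversion integrals for $\gamma(t)$ and $t\gamma(t)$ to the line $\operatorname{Im}\omega=a=2t$. The exponential factor is $e^{a^2/4-at}=e^{-t^2}$, and (10) follows.

Since $\hat\gamma$ has a zero of order $k$ at $i/2$,
$$\int t^je^{t/2}\gamma(t)\,dt=0\qquad(0\le j<k).\tag{11}$$

**Step 2: two logistic models.** By (10), there is $\kappa_0\asymp1/\log k$ with $\kappa_0\int e^{t^2/4+t/2}|\gamma|\le1/2$. Let $\gamma_\pm$ be the positive and negative parts of $\gamma$. By (11), the number $m=\kappa_0\int e^{t/2}\gamma_\pm\le1/2$ is the same for both signs. Define the densities
$$p_0=(1-m)\varphi(t-\tfrac12)+\kappa_0e^{t/2}\gamma_-,\qquad p_1=(1-m)\varphi(t-\tfrac12)+\kappa_0e^{t/2}\gamma_+.$$

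They have the same moments of order below $k$. They also satisfy
$$p_i(t)=e^tp_i(-t),\qquad\int e^{t^2/4}p_i\le C,\qquad p_i(t)\le C\sqrt k\,e^{t/2-t^2/2}.$$
Their common second moment $\varsigma^2$ lies in $[5/8,C]$. Put $f_i(t)=\varsigma p_i(\varsigma t)$. Since $\varsigma^2\ge5/8$, we have $\int f_i^2/\varphi\le A:=Ck$.

Let $Q=N(0,I_d)$. For a unit vector $u$, let $\xi$ have density $(f_i/\varphi)(u^T\xi)$ with respect to $Q$. Let $y$ be an independent uniform sign, and set $x=y\xi$.

Then $x$ is centered and isotropic, and it satisfies $\mathcal A.0$ with an absolute constant. The identity $p_i(t)=e^tp_i(-t)$ says that the logistic model is correct, with $\theta^*=\varsigma u$. The margin $yx^T\theta^*$ has density $p_i$. Hence the values $V_i$ and $\mathcal E_i$ of the two functionals do not depend on $u$.

**Step 3: separation.** The Fourier transforms of $e^{t/2}\log(1+e^{-t})$ and $e^{-|t|/2}$ are, respectively,
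$$\frac{\pi}{(\frac12-i\omega)\cosh\pi\omega}\qquad\text{and}\qquad\frac1{\omega^2+1/4}.$$
The first follows from $\int_0^\infty v^{a-1}\log(1+v)\,dv=\pi/(a\sin\pi a)$, valid for $-1<\operatorname{Re}a<0$.

Since $p_1-p_0=\kappa_0e^{t/2}\gamma$ and $\gamma$ is even, Parseval's identity gives
$$V_1-V_0=\frac{\kappa_0}4\int\frac{\hat\gamma(\omega)\,d\omega}{(\omega^2+1/4)\cosh\pi\omega},\qquad\mathcal E_1-\mathcal E_0=\frac{\kappa_0}{4\pi}\int\frac{\hat\gamma(\omega)\,d\omega}{\omega^2+1/4}.$$
Both integrands are nonnegative. For $k\ge56$, Chebyshev's inequality for the Poisson law gives $\hat\gamma\ge1/2$ when $10k\le\omega^2+1/4\le14k$. Therefore
$$V_1-V_0\ge e^{-C\sqrt k},\qquad\mathcal E_1-\mathcal E_0\ge\frac c{\sqrt k\log k}.\tag{12}$$

**Step 4: indistinguishability.** The labels are independent of the $\xi$'s and have the same law in both models, so we may discard them. Let $\mathsf M_i$ be the law of $(\xi_1,\dots,\xi_n)$ under model $i$, with $u$ uniform on the sphere.

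Put $h=(f_1-f_0)/\varphi$. Expanding the product, the density of $\mathsf M_1-\mathsf M_0$ with respect to $Q^n$ is the sum over nonempty $S\subset\{1,\dots,n\}$ of
$$\Delta_S=\mathbb E_u\prod_{i\in S}h(u^T\xi_i)\prod_{i\notin S}\frac{f_0}\varphi(u^T\xi_i).$$

Fix $S$ with $|S|=r$. Draw $D=(\xi_i)_{i\notin S}$ from the mixture under model $0$. Let $u,u'$ be independent draws from the posterior given $D$, and put $\rho=u^Tu'$. The Cauchy–Schwarz inequality gives
$$\|\Delta_S\|_{L^1}=\mathbb E_D\Big\|\mathbb E\Big[\prod_{i\in S}h(u^T\xi_i)\,\Big|\,D\Big]\Big\|_{L^1(Q^r)}\le\Big(\mathbb E\big[\mathbb E_Q\,h(u^T\xi)h(u'^T\xi)\big]^r\Big)^{1/2}.$$

The Hermite coefficients $\hat h_j$ vanish for $j<k$, and $\sum_j\hat h_j^2\le4A$. The inner expectation equals $\sum_j\hat h_j^2\rho^j$, so its modulus is at most $4A|\rho|^k$. Hence
$$\|\Delta_S\|_{L^1}\le(4A)^{r/2}\big(\mathbb E|\rho|^{kr}\big)^{1/2}.$$

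To bound $\rho$, consider a reference law in which $D\sim Q^{n-r}$, $u'$ is drawn from the same posterior kernel, and $u$ is uniform and independent of both. The true law of $(u,D,u')$ has density $\prod_{i\notin S}(f_0/\varphi)(u^T\xi_i)$ with respect to this one. That density has second moment at most $A^n$.

Under the reference law, the spherical cap bound [17, Lemma 2.2] gives $\Pr(|\rho|>t)\le2e^{-dt^2/2}$. By Cauchy–Schwarz, under the true law,
$$\Pr(|\rho|>t)\le\sqrt2\,A^{n/2}e^{-dt^2/4}\le\sqrt2\,e^{-dt^2/8}\qquad\text{when }t^2\ge4n(\log A)/d.$$
Integrating this tail, and using $r\le n$ and $\log A\le Ck$, gives $\mathbb E|\rho|^{kr}\le(Ckn/d)^{kr/2}$.

Summing over $S$, we conclude that
$$\|\mathsf M_1-\mathsf M_0\|_1\le\sum_{r\ge1}\Big\{2n\sqrt A\,(Ckn/d)^{k/4}\Big\}^r.$$
If $n\le(c/k)d^{\,k/(k+4)}$ with $c$ small, the expression in braces is at most $1/5$. The total variation distance is then at most $1/8$.

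An estimator whose error is below half of a gap in (12), with probability $2/3$ under every distribution, would force this distance to be at least $1/3$. This contradiction proves the theorem. ∎

## Appendix F. Proofs for Section V

If $\log d\ge Ck\log k$, the right side of (4) is at most $d^{\,1-1/(2k+2)}$. Under the same condition, the threshold in Theorem 3 is at least $d^{\,1-C/k}$.

*Proof of Corollary 6.* Combine (4) with Theorem 3, taking $k=\lfloor c\log^2(1/\epsilon)\rfloor$ in the latter. ∎

*Proof of Corollary 7.* For the lower bound, apply Theorem 3 with $k=\lfloor c/(\epsilon^2\log^2(1/\epsilon))\rfloor$.

For the upper bound, note that $t\mapsto1/(1+e^{|t|})$ is Lipschitz and that its second derivative is a finite signed measure. Let $g$ be its convolution with a Gaussian of variance $\epsilon^2$. The measure $\mu$ associated with $g$ has density bounded by $Ce^{-\epsilon^2\omega^2/2}$, so $[g]\le C\epsilon^{-3}$.

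Take $\tau=\epsilon^2$. The Lipschitz property and (5) give $|V^g(\tau)-\mathcal E|\le C\epsilon$. With $k=\lceil C\epsilon^{-2}\log(1/\epsilon)\rceil$, Theorems 1 and 2 give error $C\epsilon$ at a sample size of the form (4). Rescaling $\epsilon$ completes the proof. ∎

*Proof of Corollary 8.* We may assume $\epsilon\le1$. Convolve the loss with a Gaussian of standard deviation $\epsilon/K$. This preserves convexity and changes every risk by at most $\epsilon$.

The original $\ell''(y,\cdot)$ is a positive measure of mass at most $2K$. The new $\mu_y$ therefore has density bounded by $(K/\pi)e^{-\epsilon^2\omega^2/(2K^2)}$. So $\mathcal A.1$ and $\mathcal A.3$ hold with a constant depending on $K$ and $\epsilon$.

Let $L$ be the new unpenalized risk, which is $K^2$-Lipschitz. Put
$$U(\nu)=\min_\theta\{L(\theta)+\tfrac\nu2(|\theta|^2-K^2)\}.$$
Lagrange duality gives $\min_{|\theta|\le K}L(\theta)=\sup_{\nu>0}U(\nu)$.

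The minimizer defining $U(\nu)$ has norm at most $K^2/\nu$. Hence $U'(\nu)\le0$ for $\nu\ge K$, while $U'\ge-K^2/2$ everywhere. With $J=\lceil K^3/\epsilon\rceil$, the maximum of $U$ over the grid $\{iK/J:1\le i\le J\}$ is therefore within $\epsilon$ of the supremum.

At each grid point, $\mathcal A.2$ holds with $\lambda=K/J$ and $|\theta^*|\le KJ$. Theorem 5 estimates each $U(\nu)$ with root mean squared error $\epsilon/\sqrt{3J}$, using $C_\epsilon d^{\,1-c_\epsilon}$ samples. By Chebyshev's inequality and a union bound, the largest estimate is within $3\epsilon$ of the target with probability at least $2/3$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof. ∎
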